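\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Backward martingale transport without second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider backward martingale transport for a quadratic cost with
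  $m\geq1$ positive and $k$ negative eigenvalues, assuming only that
  the terminal law $\nu$ has a finite first moment. Optimal plans exist
  and are characterized by projections on maximal monotone sets. If
  $k=1$, as for the planar cost $(x_1-y_1)(x_2-y_2)$, then the
  uniqueness theorem known for square integrable $\nu$ holds for all
  integrable $\nu$. If $k\geq2$, then it holds under the tail bound
  $\int_{|y|>r}|y|\,d\nu\leq M(r)$ if and only if
  $\int^\infty dr/(r^2M(r))=\infty$. As a consequence, first moments
  suffice for the uniqueness of the Rochet--Vila equilibrium with one
  stock, whereas with two stocks no moment of order less than $2$ does.
\end{abstract}

\begin{description}
\item[Keywords:] martingale optimal transport, monotone set, heavy
  tails, Kyle equilibrium.
\item[AMS Subject Classification (2020):] 60G42, 49Q22, 91B24.
\end{description}

\section{Introduction}

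Let $S(x,y)=\ip{x}{Sy}$ be a non-degenerate symmetric bilinear form on
$\R^d$ with $m$ positive and $k=d-m$ negative eigenvalues, and let
$\nu$ be a probability measure on $\R^d$ with a finite first
moment. The backward martingale transport problem is to
\begin{equation}
  \label{eq:problem}
  \text{minimize}\quad\int c(x,y)\,d\gamma\quad\text{over}\quad
  \gamma\in\Gamma(\nu),
\end{equation}
where $c(x,y)=S(x-y,x-y)$ and $\Gamma(\nu)$ consists of the laws of
pairs $(X,Y)$ with $\Law(Y)=\nu$ and $\E[Y|X]=X$. The basic example is
the \emph{planar case}:
\begin{equation}
  \label{eq:planar}
  d=2,\quad m=k=1,\quad c(x,y)=(x_1-y_1)(x_2-y_2).
\end{equation}

Kramkov and Xu~\cite{KX} studied the planar case in connection with the
insider trading model of Rochet and Vila~\cite{RV}, a variant of the
model of Kyle~\cite{Kyle}. Their first main result,
\cite[Theorem~2.2]{KX}, says that optimal plans exist and are exactly
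the martingale plans under which $x$ is a $c$-projection of $y$ on some
maximal monotone set $G$. The second, \cite[Theorem~4.6]{KX}, says that
for regular $\nu$ the optimal plan is unique and is given by a
map. Kramkov and S\^irbu~\cite{KS1,KS2,KS3} extended this theory to all
$m$ and $k$, weakened the regularity conditions, and treated markets
with several stocks.

These results require $\nu$ to have a finite \emph{second} moment,
although the martingale constraint needs only the first one and the
projection property needs none. In classical transport,
McCann~\cite{McCann} showed that the second moments can be removed from
Brenier's theorem~\cite{Brenier}. We determine to what extent they can
be removed in~\eqref{eq:problem}. The answer depends on $k$.

When the cost is not integrable, we call a plan optimal if it cannot be
improved by a perturbation with finite second moment.
Theorem~\ref{th:char} extends the existence and the characterization of
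optimal plans to every integrable $\nu$. This part is obtained
from~\cite{KS1} by truncation and compactness.

Our main results, Theorems~\ref{th:unique} and~\ref{th:sharp}, concern
uniqueness. In~\cite{KX,KS3} it is deduced from the equality of the
primal and dual values, which may now be $-\infty$.
Theorem~\ref{th:unique} shows that the dual potential
$\phi_G(y)=\inf_{x\in G}c(x,y)$ is nevertheless unique for \emph{every}
integrable $\nu$ if $k\leq1$, and that for arbitrary $k$ it is unique if
\begin{equation}
  \label{eq:test}
  \int_1^\infty\frac{dr}{r^2M_\nu(r)}=\infty,\quad\text{where}\quad
  M_\nu(r):=\int_{|y|>r}|y|\,d\nu
\end{equation}
and $1/0=\infty$. Condition~\eqref{eq:test} holds for all square
integrable $\nu$ and also when $\nu(|y|>r)=O(r^{-2}\log r)$. The
uniqueness of the optimal plan and map for regular $\nu$ follows in
Theorem~\ref{th:map}. In the planar case, the existence,
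characterization, and uniqueness results of~\cite{KX} thus hold with no
integrability beyond that needed to define a martingale.

Theorem~\ref{th:sharp} shows that~\eqref{eq:test} is exact for all
$m\geq1$ and $k\geq2$. If a decreasing function $M$ fails the integral
test, then some $\nu$ with a positive density and with $M_\nu\leq M$ has
two different optimal maps. In particular, the analogue of McCann's
theorem is false already in $\R^3$, even for tails of order
$r^{-2}(\log r)^{1+\epsilon}$. A contrast of similar flavor between
codimension one and higher codimensions was found by
Ciosmak~\cite{Ciosmak} for the mass balance in the transport of vector
measures. Our construction is independent of that work.

In Theorem~\ref{th:eq} we apply these results to the equilibrium
of~\cite{RV} and to its multi-asset version
from~\cite{KS3}. Appendix~\ref{sec:ladder} constructs the configuration
of points around a spiral on which Theorem~\ref{th:sharp} is based.

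\section{A backward martingale transport problem with first moments}
\label{sec:problem}

Let $\cP_p$ be the space of Borel probability measures with finite
$p$-th moment on $\R^d$ or $\R^{2d}$. We use the Wasserstein metric
$W_1$ on $\cP_1$. Convergence in this metric means weak convergence
together with uniform integrability. For $\nu\in\cP_1$, a measure
$\gamma(dx,dy)=\mu(dx)\gamma_x(dy)$ belongs to $\Gamma(\nu)$ if its
$y$-marginal is $\nu$ and $\gamma_x$ has mean $x$ for $\mu$-almost
all $x$.

\begin{Definition}
  A plan $\gamma\in\Gamma(\nu)$ is \emph{optimal} if
  $\int c\,d(\widetilde\gamma-\gamma)\geq0$ for every
  $\widetilde\gamma\in\Gamma(\nu)$ such that the total variation measure
  $|\widetilde\gamma-\gamma|$ has a finite second moment.
\end{Definition}

For $\nu\in\cP_2$ all elements of $\Gamma(\nu)$ are admissible
competitors, so the optimal plans are the minimizers
of~\eqref{eq:problem}.

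A set $G\subset\R^d$ is \emph{monotone} if $c\geq0$ on $G\times G$, and
$\fM$ denotes the family of maximal monotone sets. In suitable linear
coordinates $x=(x^+,x^-)\in\R^m\times\R^k$ we have
$S(x,x)=|x^+|^2-|x^-|^2$. By Kirszbraun's theorem, $\fM$ then consists
of the graphs of $1$-Lipschitz maps $g:\R^m\to\R^k$. For $G\in\fM$ we set
\[
  \phi_G(y):=\inf_{x\in G}c(x,y),\qquad
  P_G(y):=\{x\in G:\ c(x,y)=\phi_G(y)\}.
\]
The graph of $P_G$ is closed and the sets
$P_G^{-1}(x)=\{y:x\in P_G(y)\}$ are convex. Since
$\phi_G(y)\leq-|y^--g(y^+)|^2$, the function $\phi_G$ takes values in
$[-\infty,0]$ and vanishes exactly on $G$. The Fitzpatrick function
\[
  \psi_G(y):=S(y,y)-\phi_G(y)=\sup_{x\in G}\,(2S(x,y)-S(x,x))
\]
is closed and convex. As $c(x,y)-\phi_G(y)=\psi_G(y)-2S(x,y)+S(x,x)$,
Jensen's inequality gives
\begin{equation}
  \label{eq:jensen}
  \int(c(x,y)-\phi_G(y))\,\eta(dy)\geq-\phi_G(x)\geq0
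  \quad\text{if $\eta\in\cP_1$ has mean $x$}.
\end{equation}

We call $(\gamma,G)\in\Gamma(\nu)\times\fM$ an \emph{optimal pair}, and
$G$ an \emph{optimal set}, for $\nu$ if
\[
  x\in P_G(y),\quad(x,y)\in\supp\gamma.
\]
We take as known the following part of \cite[Theorem~2.5]{KS1}, which
in the planar case is contained in \cite[Theorem~2.2]{KX}:
\begin{enumerate}[label={\rm(KS)}]
\item\label{it:KS} For $\nu\in\cP_2$, problem~\eqref{eq:problem} has a
  minimizer, and every minimizer belongs to an optimal pair.
\end{enumerate}

\begin{Theorem}
  \label{th:char}
  Every $\nu\in\cP_1$ has an optimal plan. For $\gamma\in\Gamma(\nu)$,
  each of the following statements implies the others:
  \begin{enumerate}[label={\rm(\alph*)}]
  \item\label{it:a} $\gamma$ is optimal.
  \item\label{it:b} For all $(x^i,y^i)\in\supp\gamma$ and $t_i\geq0$,
    $i=0,\dots,k$, with $\sum_it_i=1$,
    \[
      \sum_it_i\,c(x^i,y^i)\leq\sum_{i<j}t_it_j\,c(y^i,y^j).
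    \]
  \item\label{it:c} For some $G\in\fM$ we have $c(x,y)\leq\phi_G(y)$,
    $\gamma$-a.s.
  \item\label{it:d} $\gamma$ is a $W_1$-limit of compactly supported
    plans, each of which solves~\eqref{eq:problem} for its own
    $y$-marginal.
  \end{enumerate}
  Moreover, $(\gamma,G)$ is an optimal pair for every $G$ as
  in~\ref{it:c}.
\end{Theorem}

We prepare the proof with three lemmas.

\begin{Lemma}
  \label{lem:compact}
  Let $\nu_n\to\nu$ in $W_1$ and let $(\gamma_n,G_n)$ be an optimal pair
  for $\nu_n$. Then there is an optimal pair $(\gamma,G)$ for $\nu$ such
  that $\gamma_n\to\gamma$ in $W_1$ along a subsequence.
\end{Lemma}

\begin{proof}
  By Jensen's inequality,
  $\int\max(|x|-r,0)\,d\gamma_n\leq\int\max(|y|-r,0)\,d\nu_n$. Hence,
  $(\gamma_n)$ is uniformly integrable, and we can assume that
  $\gamma_n\to\gamma$ in $W_1$. The identities
  $\int f(x)(y-x)\,d\gamma_n=0$ for bounded continuous $f$ pass to the
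  limit, so $\gamma\in\Gamma(\nu)$.

  Let $G_n$ be the graph of $g_n$. Every $(x,y)\in\supp\gamma$ is a limit
  of points $(x_n,y_n)\in\supp\gamma_n$. In particular, all $G_n$ meet a
  fixed ball. Along a subsequence, $(g_n)$ thus converges locally
  uniformly to a $1$-Lipschitz map $g$, whose graph we denote by
  $G$. Passing to the limit in the relations $x_n\in G_n$ and
  $c(x_n,y_n)\leq c((t,g_n(t)),y_n)$, $t\in\R^m$, we get $x\in P_G(y)$.
\end{proof}

\begin{Lemma}
  \label{lem:trunc}
  For $\gamma\in\Gamma(\nu)$ there are Borel functions
  $h_n:\R^{2d}\to[0,1]$ with bounded supports such that
  $h_n\to\frac12$, $\gamma$-a.s., and
  $\int h_n(x,y)(y-x)\,\gamma_x(dy)=0$, $\mu$-a.s.
\end{Lemma}

\begin{proof}
  Write $z=y-x$ and
  \[
    C_n(x)=\int_{|y|\leq n}\frac{zz^{\top}}{1+|z|}\,\gamma_x(dy),\qquad
    q_n(x)=\int_{|y|\leq n}z\,\gamma_x(dy).
  \]
  The vector $q_n$ is orthogonal to the kernel of $C_n$. Hence,
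  $C_na_n=q_n$ for a unique $a_n=a_n(x)$ in the range of $C_n$. The
  positive semi-definite matrices $C_n(x)$ increase with $n$, so their
  ranges stabilize and their pseudo-inverses stay bounded. As
  $q_n\to0$, we get $a_n\to0$. It remains to take
  \[
    h_n(x,y)=\frac12\Big(1-\frac{\ip{a_n(x)}{z}}{1+|z|}\Big)
    1_{\{|x|\leq n,\ |y|\leq n,\ |a_n(x)|\leq1\}}.\qedhere
  \]
\end{proof}

The inequality in the next lemma is the first-order condition
from~\cite{KX,KS1}. Note that
\begin{equation}
  \label{eq:var}
  \sum_{i<j}t_it_j\,c(y^i,y^j)=\sum_it_i\,c(\bar y,y^i),\quad
  \text{where}\quad\bar y=\sum_it_iy^i.
\end{equation}

\begin{Lemma}
  \label{lem:points}
  If~\ref{it:b} holds, then $\int c(x,y)\,d\eta\leq\int c(\bar y,y)\,d\eta$
  for every probability measure $\eta$ on a compact subset of
  $\supp\gamma$, where $\bar y=\int y\,d\eta$.
\end{Lemma}

\begin{proof}
  By approximation, we can take $\eta=\sum_it_i\delta_{(x^i,y^i)}$ with
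  finitely many terms. As a function of the weights, the right side
  minus the left side equals a linear function minus
  $S(\bar y,\bar y)$. Among its minimizers on the simplex, choose one
  with the fewest non-zero weights. If there are more than $k+1$ of
  them, then some $\beta\neq0$ carried by the same indices satisfies
  $\sum\beta_i=0$ and $\sum\beta_i(y^i)^-=0$. In the direction $\beta$
  the function is concave and has an interior minimum, so it is
  constant. We can then remove one more weight, a contradiction. Thus,
  the minimum is non-negative by~\ref{it:b} and~\eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
  If~\ref{it:c} holds, then~\eqref{eq:jensen} with $\eta=\gamma_x$ gives
  $\phi_G(x)=0$, $\mu$-a.s. Hence, $x\in G$ and then $x\in P_G(y)$,
  $\gamma$-a.s. As $P_G$ has a closed graph, $(\gamma,G)$ is an optimal
  pair. Now~\ref{it:b} follows from~\eqref{eq:jensen}
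  and~\eqref{eq:var}.

  \ref{it:c}$\implies$\ref{it:a}: Let $\widetilde\gamma$ be a competitor
  and $\sigma=\widetilde\gamma-\gamma$. Since $\sigma^-\leq\gamma$, the
  function $\phi_G(y)$ equals $c(x,y)$, $\sigma^-$-a.e., and is thus
  $\sigma^-$-integrable. The measures $\sigma^+$ and $\sigma^-$ have the
  same $y$-marginal, so $\int\phi_G(y)\,d\sigma=0$.
  By~\eqref{eq:jensen},
  \[
    \int c\,d\sigma=\int(c(x,y)-\phi_G(y))\,d\sigma
    =\int(c(x,y)-\phi_G(y))\,d\widetilde\gamma\geq0.
  \]

  \ref{it:a} or \ref{it:b}$\implies$\ref{it:d}: Let $\gamma_n$ be the
  normalization of the measure $h_n\gamma$ from
  Lemma~\ref{lem:trunc}. It is a compactly supported martingale plan,
  and $\gamma_n\to\gamma$ in $W_1$. Let $\zeta$ be another martingale
  plan with the same $y$-marginal. We have to show that
  $\int c\,d\gamma_n\leq\int c\,d\zeta$. Under~\ref{it:a}, we use the
  competitor $\gamma+\epsilon(\zeta-\gamma_n)$ with
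  $\epsilon=\int h_n\,d\gamma$. Under~\ref{it:b}, we choose $(X,Z,Y)$ with
  $\Law(X,Y)=\gamma_n$ and $\Law(Z,Y)=\zeta$ and apply
  Lemma~\ref{lem:points} to the conditional law of $(X,Y)$ given $Z$.

  Finally, \ref{it:KS} and Lemma~\ref{lem:compact} show
  that~\ref{it:d} implies~\ref{it:c}. They also yield an optimal pair for
  $\nu$, because $\cP_2$ is dense in $\cP_1$.
\end{proof}

\section{Dual potentials}
\label{sec:dual}

We now state the two main results.

\begin{Theorem}
  \label{th:unique}
  Let $\nu\in\cP_1$. Suppose that $k\leq1$, or $m=0$, or~\eqref{eq:test}
  holds. Then any two optimal sets $G$ and $\widetilde G$ for $\nu$
  satisfy
  \begin{equation}
    \label{eq:same}
    \phi_G=\phi_{\widetilde G},\quad\nu\text{-a.s.}
  \end{equation}
  Every optimal plan forms an optimal pair with every optimal set. If
  $\supp\nu=\R^d$, then the optimal set is unique.
\end{Theorem}

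\begin{Theorem}
  \label{th:sharp}
  Let $m\geq1$ and $k\geq2$, and let $M:[1,\infty)\to(0,\infty)$ be a
  non-increasing function such that
  \begin{equation}
    \label{eq:conv}
    \int_1^\infty\frac{dr}{r^2M(r)}<\infty.
  \end{equation}
  Then there is $\nu\in\cP_1$ with a strictly positive density and with
  $M_\nu\leq M$ on $[1,\infty)$ that has two optimal sets
  violating~\eqref{eq:same}. The corresponding optimal plans are
  different, and both are induced by maps.
\end{Theorem}

Theorem~\ref{th:sharp} is proved in Section~\ref{sec:examples}. Here we
prove Theorem~\ref{th:unique}. Instead of $\phi_G$ we work with
\[
  w_G:=\sqrt{-\phi_G}.
\]
For an optimal pair, $w_G(y)=\sqrt{|c(x,y)|}$, $\gamma$-a.s., and so
$w_G$ is $\nu$-integrable. The key observation is that, given $x$, the
function $w_G$ is a Euclidean distance to a point, while every other
$w_{\widetilde G}$ dominates such a distance. The proof uses the
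classical argument behind Kirszbraun's theorem.

\begin{Lemma}
  \label{lem:fiber}
  Let $G,\widetilde G\in\fM$ and let $\eta\in\cP_1$ have mean $x$ and
  support in $P_G^{-1}(x)$. Let $L$ be the linear span of
  $\supp\eta-x$. Then $\|z\|:=\sqrt{-S(z,z)}$ is a seminorm on $L$, and
  there is $a\in L$ such that
  \begin{equation}
    \label{eq:fiber}
    w_G(y)=\|y-x\|,\quad w_{\widetilde G}(y)\geq\|y-x-a\|,\quad
    y\in\supp\eta.
  \end{equation}
\end{Lemma}

\begin{proof}
  We can assume that $x=0$. The closed convex hull of $\supp\eta$ lies in
  $P_G^{-1}(0)$ and contains the mean $0$ in its relative interior. On
  this set, $S(y,y)=\phi_G(y)\leq0$. Hence, $S$ is negative semi-definite
  on $L$, and the equality in~\eqref{eq:fiber} holds.

  The quotient of $L$ by the kernel of $\|\cdot\|$ is a Euclidean
  space. We have to show that its closed balls with centers
  $y\in\supp\eta$ and radii $w_{\widetilde G}(y)$ have a common point. By
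  compactness, it suffices to consider finitely many centers $y^i$ with
  finite radii. Let $a$ minimize
  $F(a)=\max_i(\|y^i-a\|^2-w^2_{\widetilde G}(y^i))$. By the first-order
  condition, $a$ coincides in the quotient with a convex combination
  $\bar y=\sum t_iy^i$ of the points that attain the maximum.
  Then~\eqref{eq:jensen} yields
  \[
    F(a)=\sum_it_i\big(\phi_{\widetilde G}(y^i)-c(\bar y,y^i)\big)\leq0.
    \qedhere
  \]
\end{proof}

In the next two lemmas, $(\gamma,G)$ and
$(\widetilde\gamma,\widetilde G)$ are optimal pairs for $\nu$, and we
write $w=w_G$ and $\widetilde w=w_{\widetilde G}$. For $k\leq1$ we test
against the sign of $\widetilde w-w$, as one does to prove
$L^1$-contraction for scalar elliptic equations.

\begin{Lemma}
  \label{lem:k1}
  If $k\leq1$, then $w=\widetilde w$, $\nu$-a.s.
\end{Lemma}

\begin{proof}
  Apply Lemma~\ref{lem:fiber} to $\eta=\gamma_x$. The restriction of $S$
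  to $L$ has rank at most $k$. Hence, $\|z\|=|\xi(z)|$ for a linear
  functional $\xi$ on $L$. By~\eqref{eq:fiber},
  $\widetilde w(y)-w(y)\geq-\xi(a)\sgn\xi(y-x)$, and therefore
  \[
    w(y)\sgn(\widetilde w(y)-w(y))\geq-\xi(y-x)\sgn\xi(a),\quad
    y\in\supp\gamma_x.
  \]
  The right side has zero mean under $\gamma_x$. Thus,
  $\int w\sgn(\widetilde w-w)\,d\nu\geq0$. By symmetry,
  $\int\widetilde w\sgn(w-\widetilde w)\,d\nu\geq0$. Both integrals are
  finite, and their sum equals $-\int|w-\widetilde w|\,d\nu$.
\end{proof}

For general $k$ we prove a Caccioppoli-type inequality. Optimizing the
cutoff in such an inequality to get an integral test is a device
familiar from Liouville theorems; see Karp~\cite{Karp}. We write
$[y]=1+|y|$.

\begin{Lemma}
  \label{lem:cutoff}
  There is a constant $C=C(S,G,\widetilde G)$ such that, for every
  bounded Borel function $\sigma\geq0$ with compact support in
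  $[8,\infty)$ and for $\chi(r)=\int_r^\infty\sigma(s)\,ds$,
  \[
    \int\chi^2([y])\,(w-\widetilde w)^2\,d\nu\leq
    C\int\sigma^2(s)\,s^2M_\nu(s/8)\,ds.
  \]
\end{Lemma}

\begin{proof}
  Let $\theta(y)=\chi^2([y])$ and $H(r)=r\int_0^r\sigma^2(s)s^2\,ds$. The
  function $H(r)/r$ is non-decreasing and, by the Cauchy--Schwarz
  inequality,
  \begin{equation}
    \label{eq:hardy}
    rr'(\chi(r)-\chi(r'))^2\leq H(r'),\quad0<r\leq r'.
  \end{equation}
  Fix $x_0\in G$. If $x\in P_G(y)$, then $c(x,x_0)\geq0$ and hence
  \begin{equation}
    \label{eq:growth}
    w^2(y)=-c(x,y)\leq2S(x-x_0,y-x_0)-c(x_0,y)\leq K[y]\max([y],|x|),
  \end{equation}
  where $K=K(S,x_0)$. In particular, $\theta w^2$ is $\nu$-integrable. So
  is $\theta\widetilde w^2$.

  We fix $x$, use the notation of Lemma~\ref{lem:fiber} for
  $\eta=\gamma_x$, and set
  \[
    \rho=2\int[y]\,d\eta,\quad\bar\theta=\int\theta\,d\eta,\quad
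    \bar H=\int H(4[y])\,d\eta,\quad I=\int\theta(y)(y-x)\,d\eta\in L.
  \]
  As $\eta([y]\leq\rho)\geq\frac12$, we have
  $\chi^2(\rho)\leq2\bar\theta$. As
  $\int_{4[y]\geq\rho}[y]\,d\eta\geq\rho/4$, the monotonicity of $H(r)/r$
  gives $H(\rho)\leq\bar H$. Since $|x|\leq\rho$, we deduce
  from~\eqref{eq:hardy} and~\eqref{eq:growth} that, on $\supp\eta$,
  \[
    |\theta(y)-\chi^2(\rho)|\,w(y)\leq
    \begin{cases}
      2\chi([y])\sqrt{KH(\rho)},&[y]\leq\rho,\\
      2\chi(\rho)\sqrt{KH([y])\,[y]/\rho},&[y]>\rho.
    \end{cases}
  \]
  The martingale property allows us to replace $\theta$ with
  $\theta-\chi^2(\rho)$ in $I$. By the Cauchy--Schwarz inequality,
  \[
    \|I\|\leq2\sqrt{KH(\rho)\bar\theta}+2\chi(\rho)\sqrt{K\bar H/2}
    \leq4\sqrt{K\bar H\bar\theta}.
  \]
  By~\eqref{eq:fiber}, the average $\bar w=(w+\widetilde w)/2$ satisfies
  $\bar w(y)\geq\|y-x-a/2\|$ on $\supp\eta$. Therefore,
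  \[
    \int\theta\,(w^2-\bar w^2)\,d\eta\leq\|I\|\,\|a\|-
    \tfrac14\bar\theta\|a\|^2\leq16K\bar H.
  \]

  We integrate this inequality over $x$ and add its counterpart for
  $(\widetilde\gamma,\widetilde G)$. The result follows, because
  $w^2+\widetilde w^2-2\bar w^2=\frac12(w-\widetilde w)^2$ and
  \[
    \int H(4[y])\,d\nu=4\int\sigma^2(s)s^2\int_{4[y]>s}[y]\,d\nu\,ds
    \leq8\int\sigma^2(s)s^2M_\nu(s/8)\,ds.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
  If $m=0$, then an optimal set is a single point, which must be the mean
  of $\nu$. If $k\leq1$, then~\eqref{eq:same} is Lemma~\ref{lem:k1}.

  Assume~\eqref{eq:test}. If $\nu$ has bounded support, we
  get~\eqref{eq:same} from Lemma~\ref{lem:cutoff} with any $\sigma$ of
  integral one supported far enough from the origin. Otherwise, for
  $8\leq r_0<r_1$ we take
  \[
    \sigma(s)=\frac{1_{[r_0,r_1]}(s)}{Zs^2M_\nu(s/8)},\quad
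    \text{where}\quad Z=\int_{r_0}^{r_1}\frac{ds}{s^2M_\nu(s/8)},
  \]
  and obtain that $\int_{[y]\leq r_0}(w-\widetilde w)^2\,d\nu\leq C/Z$.
  Letting first $r_1$ and then $r_0$ go to infinity, we arrive
  at~\eqref{eq:same}.

  By~\eqref{eq:same}, an optimal plan satisfies item~\ref{it:c} of
  Theorem~\ref{th:char} with every optimal set, and so forms an optimal
  pair with it. If $\supp\nu=\R^d$, then the convex functions $\psi_G$
  and $\psi_{\widetilde G}$ are finite and equal on a dense set, and hence
  everywhere. It follows that $G=\widetilde G$.
\end{proof}

\section{Optimal maps}
\label{sec:maps}

Let $Y$ be an integrable random variable with law $\nu$. By an
\emph{optimal map} we mean a $Y$-measurable random variable $X$ such that
$\Law(X,Y)$ is an optimal plan.

If $x\in P_G(y)$, then $2Sx\in\partial\psi_G(y)$. A convex function is
differentiable almost everywhere in its domain. Hence, outside of a
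Lebesgue null set,
\begin{equation}
  \label{eq:grad}
  P_G(y)\subset\{y-\tfrac12S^{-1}\nabla\phi_G(y)\}.
\end{equation}
More is known in the planar case. Let $\cD$ be the family of graphs of
strictly decreasing bi-Lipschitz functions on closed intervals, points
included. As in~\cite{KX}, we call $\nu$ \emph{$\cD$-regular} if it
vanishes on $\cD$. By \cite[Theorems~B.6 and~B.12]{KX}, for every
$G\in\fM$ the exceptional set in~\eqref{eq:grad} is covered by countably
many members of $\cD$ and countably many horizontal and vertical segments
of $G$.

\begin{Theorem}
  \label{th:map}
  Let $\nu\in\cP_1$ satisfy the assumptions of Theorem~\ref{th:unique}
  and let $G$ be an optimal set. Suppose that $P_G(Y)$ is almost surely a
  single point $X$. Then $X$ is the only optimal map and $\Law(X,Y)$ is
  the only optimal plan. If $\nu_n\to\nu$ in $W_1$, then any optimal
  plans for $\nu_n$ converge to $\Law(X,Y)$ in $W_1$.

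  These conclusions hold, with $X=Y-\frac12S^{-1}\nabla\phi_G(Y)$, in
  each of the following cases:
  \begin{enumerate}[label={\rm(\roman*)}]
  \item the cost is~\eqref{eq:planar}, and $\nu\in\cP_1$ is
    $\cD$-regular and has atomless marginals;
  \item $\nu\in\cP_1$ has a density, and either $k\leq1$
    or~\eqref{eq:test} holds.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  By Theorem~\ref{th:unique}, all optimal plans are concentrated on the
  graph of $P_G$, and so they coincide with $\Law(X,Y)$. The convergence
  follows from Lemma~\ref{lem:compact}. In both listed cases, the
  exceptional set in~\eqref{eq:grad} is $\nu$-null.
\end{proof}

The finer descriptions in~\cite{KS2} of the set where $P_G$ is
multi-valued do not involve $\nu$ and can be combined with
Theorem~\ref{th:map} in the same way. The next result extends the
existence part of \cite[Theorem~4.5]{KX}, whose construction we follow.

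\begin{Theorem}
  \label{th:mapexists}
  In the planar case, an optimal map exists for every $\cD$-regular
  $\nu\in\cP_1$.
\end{Theorem}

\begin{proof}
  Let $(\gamma,G)$ be an optimal pair and realize $\gamma$ as $\Law(Z,Y)$
  on an extended probability space. Set
  $X=Z1_{\{Y\notin G\}}+Y1_{\{Y\in G\}}$. Then $X\in P_G(Y)$. Moreover,
  $X$ is $Y$-measurable, because $P_G(Y)$ is almost surely a point on
  $\{Y\notin G\}$.

  For $\eta=\gamma_x$, the space $L$ of Lemma~\ref{lem:fiber} has
  dimension at most one. By~\eqref{eq:fiber}, either $\gamma_x(G)=1$ or
  $G\cap\supp\gamma_x\subset\{x\}$. In both cases,
  $\int_{\R^2\setminus G}(y-x)\,\gamma_x(dy)=0$. Thus,
  $\E[f(X)(Y-X)]=\E[f(Z)(Y-Z)1_{\{Y\notin G\}}]=0$ for bounded Borel $f$.
\end{proof}

\section{Examples}
\label{sec:examples}

We first show that the exponent $1$ cannot be lowered in the planar case,
even if the martingale property is understood as the requirement that
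each $\gamma_x$ has mean $x$.

\begin{Example}[No first moment]
  Use the coordinates $(t,z)$ in which the quadratic form is $t^2-z^2$.
  The projection on the line $G_\pm=\{z=\pm t/2\}$ acts along the vector
  $(1,\pm2)$. Let $l_n=10^{n^2}$ and
  \[
    y_0=(2,-1)\in G_-\setminus G_+,\qquad
    y_n=y_{n-1}+l_n\big(1,2(-1)^{n+1}\big),\quad n\geq1.
  \]
  The segment $[y_{n-1},y_n]$ crosses $G_+$ for odd $n$ and $G_-$ for even
  $n$ at the common projection of its ends. Give $y_n$ a mass $p_n$ so
  that this point is the barycenter of the two ends. For $n\geq1$, the
  distances from $y_n$ to both lines are of order $l_n$. Hence,
  $p_nl_n\leq C^np_0$, and the measure $\nu=\sum p_n\delta_{y_n}$ has
  finite moments of all orders less than $1$. The partition
  $\{y_0,y_1\},\{y_2,y_3\},\dots$ defines a martingale plan with
  $x\in P_{G_+}(y)$, and the partition $\{y_0\},\{y_1,y_2\},\dots$ defines
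  one with $x\in P_{G_-}(y)$. However, $\phi_{G_+}(y_0)<0=\phi_{G_-}(y_0)$.
\end{Example}

The remainder of the section contains the proof of
Theorem~\ref{th:sharp}. We again partition one sequence of atoms in two
ways, this time into triples. By the next lemma, it is enough for the two
partitions to be nearly optimal.

\begin{Lemma}
  \label{lem:approx}
  Let $\nu\in\cP_1$ be a sum of measures $\eta_i$, $i\geq1$, with finite
  second moments and barycenters $x_i$. Let $G\in\fM$ be such that
  $\phi_G$ is finite everywhere and
  \begin{equation}
    \label{eq:gap}
    \Delta:=\sum_i\int(c(x_i,y)-\phi_G(y))\,\eta_i(dy)<\infty.
  \end{equation}
  Then $\nu$ has an optimal set $G^*$ with
  $\int(w_{G^*}-w_G)^2\,d\nu\leq\Delta$.
\end{Lemma}

\begin{proof}
  The terms in~\eqref{eq:gap} are non-negative by~\eqref{eq:jensen}. Let
  $(\gamma_n,G_n)$ be a minimizer and its set given by~\ref{it:KS} for
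  $\nu_n=\sum_{i\leq n}\eta_i$, where we keep $\gamma_n$ and $\nu_n$
  unnormalized. Write $w=w_G$ and $w_n=w_{G_n}$. Comparing $\gamma_n$ with
  the martingale plan $\sum_{i\leq n}\delta_{x_i}\otimes\eta_i$, we get
  $\int(w^2-w_n^2)\,d\nu_n\leq\Delta$.

  Lemma~\ref{lem:fiber}, applied to $G_n$, $G$, and the conditional laws
  of $\gamma_n$, shows that
  \[
    w_n(w-w_n)\geq\|y-x\|\,\|y-x-a\|-\|y-x\|^2\geq S(y-x,a).
  \]
  The right side has zero conditional mean. Hence,
  $\int w_n(w-w_n)\,d\nu_n\geq0$ and
  \[
    \int\Big(w(y)-\sqrt{|c(x,y)|}\Big)^2d\gamma_n
    =\int\big(w^2-w_n^2-2w_n(w-w_n)\big)\,d\nu_n\leq\Delta.
  \]
  The first integrand is non-negative. It is also continuous, because
  $\psi_G$ is finite and convex. Thus, the bound survives in the limit
  given by Lemma~\ref{lem:compact}.
\end{proof}

The atoms will be indexed by the edges of an infinite \emph{ladder}. Its
vertices are $a_n$ and $b_n$, $n\in\mathbb Z$, and its edge $e=(n,j)$,
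$j=0,1,2$, joins $b_n$ to $a_{n+j}$. Every vertex $v$ lies on three
edges. We call $n$ the \emph{level} of $a_n$, $b_n$, and $(n,j)$. The
following lemma is proved in Appendix~\ref{sec:ladder}.

\begin{Lemma}
  \label{lem:ladder}
  Let $S(x,x)=|x^+|^2-|x^-|^2$ on $\R\times\R^2$. There are constants
  $\lambda>1$ and $C$ such that, for every positive sequence
  $(F_n)_{n\in\mathbb Z}$ with $\lambda^{-2}\leq F_{n+1}/F_n\leq1$, one can
  assign points $x_v$ to the vertices, and points $y_e$ and masses
  $p_e>0$ to the edges, with the following properties. In each item, $n$
  is the level of $v$ or $e$.
  \begin{enumerate}[label={\rm(L\arabic*)}]
  \item\label{it:L1} The three vectors $f_{ev}=p_e(y_e-x_v)$, $e\ni v$,
    add up to zero and span a plane $N_v$ on which $S$ is negative
    definite. Moreover, $F_n|\xi|\leq C\max_{e\ni v}|S(\xi,f_{ev})|$ for
    $\xi\in N_v$.
  \item\label{it:L2} $|y_e|\leq C\lambda^n$ and
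    $p_e\leq CF_n\lambda^{-n}$ for $n\geq0$.
  \item\label{it:L3} The value $c(x_v,y_e)$ is the same for both ends $v$
    of $e$.
  \item\label{it:L4} If $\xi_v\in N_v$ and $|\xi_v|\leq\lambda^n/C$ for
    all $v$, then the points $x_v+\xi_v$ lie on the graph $G$ of a
    $\frac12$-Lipschitz map $\R\to\R^2$ such that
    $\phi_G(y_e)=\min_{v\in e}c(x_v+\xi_v,y_e)$ for all $e$.
  \end{enumerate}
\end{Lemma}

The point of the lemma is that $F_n$, which bounds the first moment
carried by level $n$, may decay at a prescribed rate.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
  Until Step~4 we work in $\R\times\R^2$. The constant $C$ may change from
  line to line, but does not depend on $n$ or on the parameter $s$ below.

  \emph{Step 1: the masses.} Let $u_l=1/(\lambda^lM(\lambda^l))$,
  $l\geq0$. The integral in~\eqref{eq:conv} over
  $[\lambda^l,\lambda^{l+1}]$ is at least $(1-\lambda^{-1})u_l$. Hence,
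  $\sum u_l<\infty$. For $n\in\mathbb Z$, set
  \[
    \epsilon_n=\sum_{l\geq0}\lambda^{-|n-l|/2}u_l,\qquad
    F_n=\frac1{\lambda^n\epsilon_n}.
  \]
  Then
  \begin{equation}
    \label{eq:F}
    \sum_n\epsilon_n<\infty,\qquad
    \lambda^{-3/2}\leq\frac{F_{n+1}}{F_n}\leq\lambda^{-1/2},\qquad
    F_n\leq M(\lambda^n)\ \text{ for }n\geq0.
  \end{equation}
  We apply Lemma~\ref{lem:ladder} and keep only the set $E$ of the edges
  of level $n\geq0$. The vertices $b_n$, $n\geq0$, and $a_n$, $n\geq2$,
  retain all three edges, and we call them \emph{inner}. The vertex $a_0$
  retains the edge $(0,0)$, and $a_1$ retains $(0,1)$ and $(1,0)$.

  \emph{Step 2: a displacement of the vertices.} For $v\in\{a_0,a_1\}$ we
  set
  \[
    \xi_v=-\sum_{e\in E,\ e\ni v}f_{ev}\in N_v,\qquad
    J_e=S(\xi_v,f_{ev}),\quad e\in E,\ e\ni v.
  \]
  This defines $J_{0,0}$, $J_{0,1}$, and $J_{1,0}$. We extend $J$ to $E$ by
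  \[
    J_{n+1,1}=0,\quad J_{n,2}=-J_{n,0}-J_{n,1},\quad J_{n+2,0}=-J_{n,2},
    \quad n\geq0.
  \]
  The numbers $J_e$ are bounded and add up to zero at every inner vertex
  $v$. By~\ref{it:L1}, for such $v$ there is $\xi_v\in N_v$ with
  $S(\xi_v,f_{ev})=J_e$, $e\ni v$. We put $\xi_v=0$ at negative
  levels. Then $|\xi_v|\leq C/F_n=C\lambda^n\epsilon_n$ at level $n$.
  Thus, for all small $s\geq0$, item~\ref{it:L4} applies to the vectors
  $s\xi_v$ and yields a set $G_s$. For $e\in E$ and either end $v$ of $e$,
  \begin{equation}
    \label{eq:shift}
    c(x_v+s\xi_v,y_e)=c(x_v,y_e)-2sJ_e/p_e+s^2S(\xi_v,\xi_v).
  \end{equation}

  \emph{Step 3: two partitions.} For small $s>0$, let
  $z_i=x_{a_i}+s\xi_{a_i}\in G_s$, $i=0,1$, and
  \[
    \nu_0=\sum_{e\in E}p_e\delta_{y_e}+\frac1s(\delta_{z_0}+\delta_{z_1}).
  \]
  By~\ref{it:L2} and~\eqref{eq:F}, this measure is finite and has a finite
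  first moment.

  In the first partition, the $n$-th group, $n\geq0$, consists of the
  atoms $y_e$ with $e\ni a_n$ and, if $n\leq1$, of $z_n$. Its barycenter
  is $x_{a_n}$. By~\ref{it:L3} and~\ref{it:L4}, the convex set
  $P_{G_0}^{-1}(x_{a_n})$ contains the points $y_e$ for all three edges
  $e\ni a_n$ of the full ladder. By~\ref{it:L1}, it then contains a
  neighborhood of $x_{a_n}$ in $x_{a_n}+N_{a_n}$. Hence, for small $s$ it
  contains the whole group. Thus, the sum~\eqref{eq:gap} for this
  partition and $G_0$ is $\Delta_0=0$. Moreover, $w_{G_s}(z_0)=0$ and
  $w^2_{G_0}(z_0)=s^2q$, where $q=-S(\xi_{a_0},\xi_{a_0})>0$. Therefore,
  \[
    \int(w_{G_0}-w_{G_s})^2\,d\nu_0\geq sq.
  \]

  The second partition consists of the singletons $\{z_0\}$, $\{z_1\}$ and
  the triples $\{y_e:e\ni b_n\}$, $n\geq0$, whose barycenters are
  $x_{b_n}$. Let $\Delta_1$ be the sum~\eqref{eq:gap} for this partition
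  and $G_s$. The singletons contribute nothing, as they lie on $G_s$.
  From \ref{it:L2}--\ref{it:L4} and~\eqref{eq:shift} we obtain that
  \[
    \Delta_1\leq\sum_{n\geq0}\sum_{e\ni b_n}
    \big(2sJ_e+Cs^2p_eF_n^{-2}\big)\leq Cs^2\sum_{n\geq0}\epsilon_n.
  \]
  Hence, we can fix $s>0$ so small that
  \begin{equation}
    \label{eq:strict}
    \sqrt{\Delta_0}+\sqrt{\Delta_1}<\|w_{G_0}-w_{G_s}\|_{L^2(\nu_0)}.
  \end{equation}

  \emph{Step 4: the density.} We embed $\R\times\R^2$ in
  $\R^m\times\R^k$ and extend $G_0$ and $G_s$ by letting the additional
  positive coordinates be arbitrary and the additional negative ones be
  zero. The potentials do not change on $\R\times\R^2$. The new sets are
  graphs of $\frac12$-Lipschitz maps, so their potentials are finite,
  continuous, and of at most quadratic growth.

  Now replace every atom of $\nu_0$ with a Gaussian measure of the same
  mass and center and with covariance $\tau^2I$, where $\tau\in(0,1]$
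  depends on the atom. Call the sum $\nu$. The barycenters of the groups
  do not change. Each atom enters one term of $\Delta_0$ and one term of
  $\Delta_1$, and its contributions to these sums and to the norm
  in~\eqref{eq:strict} are continuous at $\tau=0$. Hence, we can choose
  the values of $\tau$ so that~\eqref{eq:strict} holds for $\nu$. The
  inequality is unaffected when we normalize $\nu$. Two applications of
  Lemma~\ref{lem:approx} and the triangle inequality yield optimal sets
  for $\nu$ that violate~\eqref{eq:same}. The corresponding plans differ,
  because $c(x,y)=\phi_G(y)$ under an optimal pair. They are induced by
  maps in view of~\eqref{eq:grad}.

  \emph{Step 5: the tail.} By~\ref{it:L2} and~\eqref{eq:F}, for large $r$,
  \[
    M_{\nu_0}(r)\leq C\sum_{n:\ C\lambda^n>r}F_n\leq C'M(r/C).
  \]
  The Gaussian smoothing gives $M_\nu(r)\leq CM_{\nu_0}(r/2)+C/r$. The
  function $1/(rM(r))$ is bounded by the integral in~\eqref{eq:conv}.
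  Thus, $M_\nu(r)\leq KM(r/K)$ for $r\geq K$ and some constant $K$.
  Dilations preserve optimal pairs, and the image of $\nu$ under
  $y\mapsto y/K$ has all the required properties.
\end{proof}

\section{Equilibrium with insider}
\label{sec:equilibrium}

Consider a one-period market with $m$ stocks whose terminal values form a
random vector $V$. Noise traders submit a vector of orders $U$. The
insider observes $Y=(U,V)$ and submits $R-U$. Market makers see only the
total order $R$ and set the prices $f(R)$. Here $k=m$ and
$S(y,y)=\ip uv$ for $y=(u,v)$.

\begin{Definition}
  An \emph{equilibrium} is a $Y$-measurable random vector $R$ and a Borel
  map $f:\R^m\to\R^m$ such that $f(R)=\E[V|R]$ and the insider's profit is
  maximal:
  \[
    \ip{R-U}{V-f(R)}=\max_{r\in\R^m}\ip{r-U}{V-f(r)}.
  \]
  For $m=1$ we follow~\cite{KX} and allow $f$ to take the values
  $\pm\infty$, with $0\times\infty=0$.
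\end{Definition}

Neither the monotonicity of $f$ nor the integrability of $R$ is
assumed. The definition makes sense also for non-integrable $U$, a case
that we do not treat.

\begin{Theorem}
  \label{th:eq}
  Let $Y=(U,V)$ be integrable and $\nu=\Law(Y)$.
  \begin{enumerate}[label={\rm(\alph*)}]
  \item Let $m=1$. All equilibria give the insider the same profit. If
    $\nu$ is $\cD$-regular, then an equilibrium exists. If, in addition,
    $\nu$ has atomless marginals, then $R$ and $f(R)$ are unique.
  \item Let $m\geq2$ and let $\nu$ have a strictly positive density. An
    equilibrium exists, and $R$ and $f(R)$ are unique
    under~\eqref{eq:test}. For the laws from Theorem~\ref{th:sharp} there
    are two equilibria with different profits.
  \end{enumerate}
\end{Theorem}

The two lemmas below adapt the arguments of \cite[Section~6]{KX} so that
the cost is never integrated. We write
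$\phi_f(y)=\inf_rc((r,f(r)),y)\leq0$ and $Z=(R,f(R))$. The profit
condition then reads $c(Z,Y)=\phi_f(Y)$.

\begin{Lemma}
  \label{lem:eq1}
  If $(R,f)$ is an equilibrium and $X=\E[Y|R]$, then $c(X,Y)=c(Z,Y)$ and
  $X$ is an optimal map.
\end{Lemma}

\begin{proof}
  For a finite convex combination $\bar y=(\bar u,\bar v)=\sum t_iy^i$
  with positive weights, the choice $r=\bar u$ gives
  \begin{equation}
    \label{eq:phif}
    \sum_it_i\phi_f(y^i)\leq\sum_it_i\,c(\bar y,y^i).
  \end{equation}
  (If $m=1$ and $f(\bar u)$ is infinite, then either the left side is
  $-\infty$, or all $u^i$ equal $\bar u$ and the right side is zero.)

  Condition on $R=r$. Let $\eta$ be the conditional law of $Y$, and let
  $x$ and $z$ be the values of $X$ and $Z$. The points $x$ and $z$ have
  the same second component, so $c(z,x)=0$. The set
  $B=\{y\in\supp\eta:c(z,y)=\phi_f(y)\}$ has full measure. As
  $\sum t_ic(z,y^i)=c(z,\bar y)+\sum t_ic(\bar y,y^i)$,
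  inequality~\eqref{eq:phif} shows that $c(z,\cdot)\leq0$ on the convex
  hull of $B$, which contains $x$ in its relative interior. Hence, the
  derivative of $c(z,\cdot)$ at $x$ vanishes along the affine hull of
  $B$. The affine function $c(z,\cdot)-c(x,\cdot)$ is therefore zero on
  $B$.

  We have shown that $c(X,Y)=c(Z,Y)=\phi_f(Y)$. By~\eqref{eq:phif},
  \eqref{eq:var}, and continuity, $\Law(X,Y)$ satisfies item~\ref{it:b} of
  Theorem~\ref{th:char}.
\end{proof}

\begin{Lemma}
  \label{lem:eq2}
  Let $X$ be an optimal map and $(\Law(X,Y),G)$ an optimal pair. If $m=1$
  or $\supp\nu=\R^{2m}$, then there is an equilibrium with the profit
  $-\phi_G(Y)$.
\end{Lemma}

\begin{proof}
  Write $X=(R,\Pi)$ and set $\widetilde\Pi=\E[V|R]=\E[\Pi|R]$. The
  sections $\{p:(r,p)\in G\}$ are closed and convex, so
  $\widetilde X=(R,\widetilde\Pi)\in G$. The difference
  $c(\widetilde X,Y)-c(X,Y)=\ip{R-U}{\widetilde\Pi-\Pi}$ is then
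  non-negative and has zero conditional mean given $X$. Hence,
  $\widetilde X\in P_G(Y)$.

  Let $D$ be the projection of $G$ on the first $m$ coordinates. Choose a
  Borel map $f$ on $D$ whose graph lies in $G$ and such that
  $f(R)=\widetilde\Pi$. Then $R$ maximizes the profit over $D$. By Minty's
  theorem, for $y=(u,v)$ and $\epsilon>0$ there is $(r,p)\in G$ with
  $r+\epsilon p=u+\epsilon v$, so that $\phi_G(y)\leq-|r-u|^2/\epsilon$. As
  $\phi_G(Y)$ is finite, $U$ takes values in the closure of $D$.

  If $m=1$, then $D$ is an interval, and we obtain an equilibrium by
  setting $f=-\infty$ to its left and $f=+\infty$ to its right. If $\nu$
  has full support, then $D$ is dense. The domain of a maximal monotone
  operator contains the interior of its closure
  \cite[Theorem~12.41]{RW}, and thus $D=\R^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eq}]
  The assertions on existence and non-uniqueness follow from
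  Lemma~\ref{lem:eq2}, combined with Theorem~\ref{th:mapexists} if $m=1$
  and with Theorems~\ref{th:char} and~\ref{th:sharp} and~\eqref{eq:grad}
  if $m\geq2$.

  For the uniqueness assertions, we fix an optimal set $G$ and take any
  equilibrium. By Lemma~\ref{lem:eq1} and Theorem~\ref{th:unique},
  $X=\E[Y|R]\in P_G(Y)$ and $\phi_f(Y)=\phi_G(Y)$. Thus, the profit is
  unique. Under the regularity assumptions, $X$ is the only point of
  $P_G(Y)$, and it remains to show that $Z=X$.

  Let $m=1$. We have $f(R)=X_2$ and, by Lemma~\ref{lem:eq1},
  $(R-X_1)(X_2-V)=0$. Hence, $R=X_1$ if $X_2\neq V$. If $X_2=V$, then
  $\phi_f(Y)=\phi_G(Y)=0$, and so $X=Y$. If in this case $R<U$, then the
  non-decreasing function $t\mapsto\sup_{r<t}f(r)$ equals $V$ on
  $(R,U]$. Such a function has only countably many values that are taken
  on intervals, while the law of $V$ is atomless. Thus, this event has
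  probability zero. The case $R>U$ is symmetric.

  Let $m\geq2$. The convex function $S(y,y)-\phi_f(y)$ and $\psi_G$ are
  finite and equal on a dense set, and hence everywhere. Both $2SZ$ and
  $2SX$ are therefore subgradients of $\psi_G$ at $Y$, where it is almost
  surely differentiable.
\end{proof}

\appendix

\section{Construction of the ladder}
\label{sec:ladder}

We prove Lemma~\ref{lem:ladder}. The points of $\R\times\R^2$ are written
as $x=(t,z)\in\R\times\mathbb C$, so that $S(x,x)=t^2-|z|^2$. We start from
an explicit periodic configuration around a helix and then deform the
helix into a slowly expanding spiral.

\medskip\noindent\emph{Step 1: the helix.} For $0<\rho\leq\frac14$ and
$0<|\tau|<\pi$, let
\[
  h(t)=(t,\rho\ee^{\ii t}),\qquad
  y(\tau)=\Big(\tau,\frac{\tau\ee^{\ii\tau}}{\rho\sin\tau}\Big).
\]
With $s=t-\tau$, we have
\[
  c(h(t),y(\tau))=s^2+\frac{2\tau}{\sin\tau}\cos s+\text{const}.
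\]
By the periodicity of the cosine, the minimum is attained only in
$|s|\leq\pi$. As $\sin s/s$ is strictly decreasing on $(0,\pi]$, it is
attained exactly at $s=\pm\tau$, where the second derivative equals
$2(1-\tau\cot\tau)>0$. Thus,
\begin{equation}
  \label{eq:twomin}
  \begin{gathered}
    t\mapsto c(h(t),y(\tau))\text{ has exactly two minimizers, $0$ and
      $2\tau$,}\\
    \text{and both are non-degenerate.}
  \end{gathered}
\end{equation}

Let $(\tau_0,\tau_1,\tau_2)=(\frac{5\pi}6,\frac\pi6,-\frac\pi2)$ and
\[
  n_j=y(\tau_j)-h(0)=\Big(\tau_j,\frac{\tau_j\cot\tau_j-\rho^2+
    \ii\tau_j}{\rho}\Big),\qquad d_j=h(2\tau_j)-h(0).
\]
The three points $(\tau_j,\tau_j\cot\tau_j)$ are not collinear. Hence, the
vectors $n_j$ span the $S$-orthogonal complement of $h'(0)=(1,\ii\rho)$,
which is a negative definite plane. For the same reason, the system
\[
  \sum\alpha_j=1,\quad\sum\alpha_j\tau_j=0,\quad
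  \sum\alpha_j\tau_j\cot\tau_j=\rho^2
\]
has a unique solution. It satisfies $\sum\alpha_jn_j=0$ and tends to
$(3,15,10)/28$ as $\rho\to0$.

Consider the linear operator $T$ on $\R^3$ and the numbers $\beta_{jl}$
given by
\[
  T\xi=\sum_j\alpha_j\frac{2S(n_j,\xi)}{S(d_j,d_j)}\,d_j,\qquad
  \beta_{jl}=\frac{2S(n_j,d_l)}{S(d_l,d_l)}.
\]
We claim that $I-T$ is invertible for small $\rho$. A direct calculation
gives
\[
  \beta_{jl}=\frac{\tau_j\tau_l+\tau_j\sin^2\tau_l\,(\cot\tau_j-
    \cot\tau_l)-\rho^2\sin^2\tau_l}{\tau_l^2-\rho^2\sin^2\tau_l}.
\]
In particular, $\beta_{jj}=1$ and so $\tr T=1$. As $Th'(0)=0$, we have
$\det T=0$. It follows that
\[
  \det(I-T)=\tfrac12\big((\tr T)^2-\tr T^2\big)
  =\sum_{j<l}\alpha_j\alpha_l(1-\beta_{jl}\beta_{lj}).
\]
Let $\kappa=\sqrt3/\pi\in(\frac12,\frac23)$. As $\rho\to0$,
\begin{align*}
  \beta_{01}\beta_{10}&\to(1-3\kappa)(1+\tfrac35\kappa)<0,\\
  \beta_{12}\beta_{21}&\to(1-2\kappa)(1-\tfrac32\kappa)<0,\\
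  \beta_{02}\beta_{20}&\to(1+2\kappa)(1+\tfrac3{10}\kappa)<3.
\end{align*}
Thus, the limit of $28^2\det(I-T)$ exceeds $45+150-60>0$. We fix $\rho$
for which $I-T$ is invertible and all $\alpha_j$ are positive.

\medskip\noindent\emph{Step 2: one vertex.} Suppose that we are given
points $b^j$ close to $h(2\tau_j)$ and vectors $f^j$ close to
$\alpha_j(y(\tau_j)-h(2\tau_j))$, $j=0,1,2$. We look for $x$, $y^j$, and
$p_j>0$ such that
\begin{equation}
  \label{eq:vertex}
  p_j(y^j-b^j)=f^j,\qquad c(x,y^j)=c(b^j,y^j),\qquad\sum_jp_j(y^j-x)=0.
\end{equation}
For the unperturbed data, Step~1 provides the solution $x=h(0)$,
$y^j=y(\tau_j)$, $p_j=\alpha_j$. Near this solution, the first two
equations are equivalent to
\[
  y^j=b^j+\frac{f^j}{p_j},\qquad
  p_j=p_j(x):=-\frac{2S(f^j,b^j-x)}{c(b^j,x)},
\]
and the third one becomes
\[
  \Phi(x):=\sum_j\big(f^j+p_j(x)(b^j-x)\big)=0.
\]
At the unperturbed solution, $f^j+\alpha_jd_j=\alpha_jn_j$, and hence
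$Dp_j\,\xi=2\alpha_jS(n_j,\xi)/S(d_j,d_j)$. Therefore, $D\Phi=T-I$. By the
implicit function theorem, \eqref{eq:vertex} has a solution that depends
smoothly on the data.

\medskip\noindent\emph{Step 3: the ladder.} For $\epsilon>0$ we define the
rotations $Q_\theta$, the affine maps $A_\theta$, and the spiral
$h_\epsilon$ by
\[
  Q_\theta(t,z)=(t,\ee^{\ii\theta}z),\quad
  A_\theta x=\Big(\frac{\ee^{\epsilon\theta}-1}\epsilon,0\Big)+
  \ee^{\epsilon\theta}Q_\theta x,\quad h_\epsilon(\theta)=A_\theta h(0).
\]
The maps $A_\theta$ form a one-parameter group, and $A_\theta$ multiplies
$c$ by $\ee^{2\epsilon\theta}$. On bounded intervals,
$h_\epsilon=h+O(\epsilon)$ in $C^2$. The constants in all $O(\epsilon)$
terms below do not depend on the vertex or on $(F_n)$.

Set $\lambda=\ee^{4\pi\epsilon/3}$ and assign to the vertices the times
\[
  t_{a_n}=\tfrac{4\pi}3n,\qquad t_{b_n}=\tfrac{4\pi}3n+\tfrac{5\pi}3.
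\]
They are at least $\pi/3$ apart, and $t_{b_{n-j}}=t_{a_n}+2\tau_j$. For
$b=b_n$ and $e=(n,j)$ we prescribe
\[
  x_b=h_\epsilon(t_b),\qquad
  f_{eb}=F_n\alpha_jQ_{t_b}\big(y(-\tau_j)-h(0)\big).
\]
The vector $y(-\tau_j)-h(0)$ is the image of $n_j$ under the $S$-isometry
$(t,z)\mapsto(-t,\bar z)$, which maps $h'(0)$ to $-h'(0)$. Hence, the
vectors $f_{eb}$ satisfy~\ref{it:L1}, and $N_b$ is $S$-orthogonal to
$Q_{t_b}h'(0)$.

Let now $a=a_n$. For its edge $e=(n-j,j)$ with the other end $b=b_{n-j}$,
we take
\[
  b^j=A_{-t_a}x_b=h_\epsilon(2\tau_j),\qquad
  f^j=F_n^{-1}Q_{-t_a}f_{eb}=\frac{F_{n-j}}{F_n}\,\alpha_j
  \big(y(\tau_j)-h(2\tau_j)\big).
\]
As $1\leq F_{n-j}/F_n\leq\lambda^4$, these data are within $O(\epsilon)$
of the unperturbed ones. For small $\epsilon$, Step~2 solves
\eqref{eq:vertex}, and we set
\[
  x_a=A_{t_a}x,\qquad y_e=A_{t_a}y^j,\qquad p_e=F_n\lambda^{-n}p_j.
\]
Every edge has exactly one end among $(a_n)$, so all $y_e$ and $p_e$ are
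now defined. Equations~\eqref{eq:vertex} say that $p_e(y_e-x_b)$ is the
prescribed vector $f_{eb}$, that~\ref{it:L3} holds, and that the vectors
$f_{ea}$ add up to zero. Moreover,
\begin{equation}
  \label{eq:close}
  \begin{gathered}
    A_{-t_a}x_a=h(0)+O(\epsilon),\qquad
    A_{-t_a}y_e=y(\tau_j)+O(\epsilon),\\
    F_n^{-1}Q_{-t_a}f_{ea}=\alpha_jn_j+O(\epsilon),\qquad
    p_j=\alpha_j+O(\epsilon).
  \end{gathered}
\end{equation}
This gives~\ref{it:L1} at $a$ and~\ref{it:L2}, with a constant $C$ that
depends on $\epsilon$.

\medskip\noindent\emph{Step 4: the curves.} Let $\xi_v\in N_v$ satisfy
$|\xi_v|\leq\epsilon\lambda^n$ at level $n$. Let $x'_v$ be the vector that
is $S$-orthogonal to $N_v$ and has the first coordinate
$\ee^{\epsilon t_v}$. By Step~3,
$\ee^{-\epsilon t_v}Q_{-t_v}x'_v=h'(0)+O(\epsilon)$. We fix a smooth
function $\omega$ that is supported in $(-\frac12,\frac12)$ and equals $1$
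near zero, and define
\[
  g(t)=h_\epsilon(t)+\sum_v\omega(t-t_v)\Big(x_v+\xi_v-h_\epsilon(t_v)+
  (t-t_v)\big(x'_v-h'_\epsilon(t_v)\big)\Big).
\]
Then $g(t_v)=x_v+\xi_v$ and $g'(t_v)=x'_v$. For every fixed $L$,
\begin{equation}
  \label{eq:C2}
  A_{-\theta}\,g(\theta+\cdot)=h+O(\epsilon)\quad\text{in }C^2[-L,L],
  \text{ uniformly in }\theta\in\R.
\end{equation}
Since $\rho\leq\frac14$, for small $\epsilon$ the curve $g$ traces the
graph of a $\frac12$-Lipschitz map on $(-1/\epsilon,\infty)$ that tends to
zero at the left end. We extend this map by zero to $\R$ and denote its
graph by $G$.

Let the edge $e$ have the ends $a$ and $b$ with $t_b=t_a+2\tau_j$, and let
$y=A_{-t_a}y_e$. The set $A_{-t_a}G$ is again the graph of a
$\frac12$-Lipschitz map. It passes near $h(0)$, and $y$ is near
$y(\tau_j)$. Hence, there is $L>2\pi+1$, depending only on $\rho$, such
that $c(x,y)>0$ for all $x=(t,z)\in A_{-t_a}G$ with $|t|\geq L-1$. As
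$\phi_G\leq0$, to compute $\phi_G(y_e)$ we only need to minimize
\[
  \varphi(t)=c\big(A_{-t_a}g(t_a+t),\,y\big),\quad t\in[-L,L].
\]
By~\eqref{eq:close} and~\eqref{eq:C2}, $\varphi$ is $O(\epsilon)$-close in
$C^2$ to the function in~\eqref{eq:twomin}. For small $\epsilon$, its
minimum is therefore attained in one of two fixed intervals around $0$ and
$2\tau_j$, on each of which it is strictly convex. Both $0$ and $2\tau_j$
are critical points of $\varphi$, because $y_e-g(t_v)\in N_v$ is
$S$-orthogonal to $g'(t_v)$ for $v=a,b$. Thus, the minimum is attained at
one of them. This proves~\ref{it:L4}, provided that $C\geq1/\epsilon$.

All the smallness conditions on $\epsilon$ depend only on $\rho$ and
$\omega$. Fixing such an $\epsilon$ completes the proof of
Lemma~\ref{lem:ladder}.\qed

\end{document}
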